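\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathbb U}
\newcommand{\x}{\mathfrak x}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Subtree lengths determine finite trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sample points independently from a probability measure on a real tree, and record for each $n$ the length of the subtree spanned by the first $n$ points. Greven, Pfaffelhuber and Winter showed that the law of this sequence characterizes an ultra-metric measure space, and conjectured that it characterizes every measure tree.

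We prove the conjecture for all finitely supported measures, with arbitrary masses and edge lengths. This answers a question of Evans and Lanoue.

We also show that the trees which are characterized among all measure trees form a dense $G_\delta$-set. It contains the ultra-metric spaces, and reconstruction is continuous on it. For rooted trees we prove the analogue of the conjecture without any restriction. For general infinite unrooted trees the conjecture remains open.
\end{abstract}

\maketitle

\section{Introduction}

The length of the subtree spanned by a sample is a basic statistic of a genealogy. In population genetics it governs the number of segregating sites, and in phylogenetics it is known as phylogenetic diversity. Enlarging the sample one individual at a time produces an increasing sequence of lengths. This sequence does not record where a new branch is attached, so it is not clear that its law determines the tree.

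In their construction of the tree-valued Fleming--Viot dynamics, Greven, Pfaffelhuber and Winter encode genealogies as ultra-metric measure spaces. They prove that such a space is characterized by the law of its length sequence (\cite[Theorem~4]{GPW13}). In the same section they conjecture that the ultra-metric inequality can be replaced by the four-point condition, which describes arbitrary trees.

Evans and Lanoue (\cite{EL}) took up this question for finite trees with the uniform distribution on the leaves. They proved reconstruction within several classes: trees with edge lengths in general position, ultra-metric trees, and caterpillars and regular trees with unit edges. Recently Lin (\cite{Lin}) added further classes, among them all trees with at most six leaves, and checked by computer all unit-edge trees with at most $26$ vertices. He also showed that neither the one-dimensional marginals nor a bounded number of the lengths suffice. The question for general finite trees is left open in both papers. We answer it in the affirmative, for arbitrary masses placed anywhere in the tree (Theorem~\ref{T:1}).

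Finite \emph{rooted} trees are well understood. They are distinguished by invariants which factor over the branches at the root (\cite{HT,Bur}). In particular, Burghart's polynomial (\cite{Bur}) recovers such a tree from the lengths of subtrees which contain the root. Lin applies this result whenever some observable event singles out a vertex. The difficulty is that in a nearly symmetric tree there may be no such event.

We too finish with Burghart's polynomial, but we compute it without ever placing a sample at the root. Consider an edge which splits the mass as evenly as possible. The product of the polynomials of its two sides is easy to obtain from the data. The new ingredient is a formula for their \emph{sum}. It comes from a function of directed edges which telescopes along paths, and whose sum over all edges with a given split of the mass can be read off from the data. Sum and product determine both polynomials. If several edges split the mass equally well, they meet in one vertex, and we combine the same formula with the removal of branches at this vertex.

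For infinite trees we have two results. The conjecture holds for a generic tree in the sense of Baire, and reconstruction is continuous wherever it is unique (Theorem~\ref{T:2}). It also holds for every tree once a root is included in the sample (Theorem~\ref{T:3}).

\section{Main results (Theorems~\ref{T:1}, \ref{T:2} and~\ref{T:3})}

\subsection{State space: measure trees}
Let $\mathbb M$ be the Polish space of metric probability spaces with complete and separable support, taken up to measure-preserving isometry of the supports. It carries the Gromov-weak topology, i.e., the topology of convergence in law of the distances between independently sampled points (\cite{GPW09}). Let $\T\subset\mathbb M$ consist of the spaces whose support satisfies the four-point condition
\[
r(v_1,v_2)+r(v_3,v_4)\le\max\{r(v_1,v_3)+r(v_2,v_4),\,r(v_1,v_4)+r(v_2,v_3)\}.
\]
This is a closed subset. It contains the set $\U$ of ultra-metric spaces and the set $\T_f$ of trees with finite support. Approximation by empirical measures shows that $\T_f$ is dense in $\T$.

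We represent $\x\in\T$ by $(T,r,\mu)$, where $T$ is the $\R$-tree spanned by the support of $\mu$. Let $V_1,V_2,\dots$ be independent with law $\mu$, and let $L_n$ be the length of the subtree spanned by $V_1,\dots,V_n$. The \emph{subtree length distribution} $\xi(\x)$ is the law of $(L_n)_{n\ge1}$. The length $L_n$ is half the length of a shortest closed tour through $V_1,\dots,V_n$ (\cite[Section~3.1]{GPW13}). Hence $\xi:\T\to\mathcal M_1(\R_+^{\mathbb N})$ is continuous.

\begin{definition}[Determined trees]
A tree $\x\in\T$ is \emph{determined} if $\x'\in\T$ and $\xi(\x')=\xi(\x)$ imply $\x'=\x$. We write $\T_{\det}$ for the set of determined trees.
\end{definition}

Theorem~4 of \cite{GPW13} says that the restriction of $\xi$ to $\U$ is injective, with continuous inverse. The conjecture is that $\T_{\det}=\T$.

\subsection{Finite trees (Theorem~\ref{T:1})}

\begin{theorem}[Reconstruction of finite trees]\label{T:1}
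Every $\x\in\T_f$ is determined.
\end{theorem}

This settles Question~1.1 of \cite{EL}, which is Question~1.2 of \cite{Lin}.

\begin{corollary}[Sampling leaves without replacement]\label{C:EL}
Consider a finite tree with positive edge lengths and no vertex of degree two. List its $n$ leaves in uniformly random order, and let $W_j$ be the length of the subtree spanned by the first $j$ leaves. The law of $(W_2,\dots,W_n)$ determines the tree, with its edge lengths, up to isomorphism.
\end{corollary}

\subsection{Infinite trees (Theorems~\ref{T:2} and~\ref{T:3})}
The next result extends both assertions of \cite[Theorem~4]{GPW13} from $\U$ to a dense subset of $\T$.

\begin{theorem}[Generic uniqueness and continuity]\label{T:2}
The set $\T_{\det}$ is a dense $G_\delta$-subset of $\T$ which contains $\U$. If $\x\in\T_{\det}$, $\x_n\in\T$ and $\xi(\x_n)\Rightarrow\xi(\x)$, then $\x_n\to\x$.
\end{theorem}

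In a \emph{rooted} measure tree we are also given a point $o\in T$, and $T$ is spanned by $o$ and the support of $\mu$. Let $L^o_n$ be the length of the subtree spanned by $o,V_1,\dots,V_n$.

\begin{theorem}[Reconstruction of rooted trees]\label{T:3}
The law of $(L^o_n)_{n\ge1}$ characterizes every rooted measure tree up to root- and measure-preserving isometry. Moreover, $\x\in\T$ is determined whenever it has an atom whose mass differs from the masses of all other atoms.
\end{theorem}

For the uniform distribution on the leaves of a finite tree, the first assertion follows from \cite{Bur}; see \cite[Lemma~2.2]{Lin}.

\begin{remark}[What remains open]
We do not prove that $\T_{\det}=\T$. By the above, a counterexample would have infinite support, would not be ultra-metric, and would have no atom of unshared mass. The counterexamples form a meager set. The proof of Theorem~\ref{T:1} ends with unique factorization in a polynomial ring (Proposition~\ref{P:Bur}), and we know no substitute for this step for infinite trees.
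\end{remark}

\subsubsection*{Outline}
Section~\ref{S:poly} introduces the tree polynomials and the telescoping function. In Section~\ref{S:obs} we show which of their sums can be computed from $\xi$. Theorem~\ref{T:1} and Corollary~\ref{C:EL} are proved in Section~\ref{S:finite}, and Theorems~\ref{T:2} and~\ref{T:3} in Section~\ref{S:infinite}.

\section{Tree polynomials}\label{S:poly}

A \emph{finite tree} is an $\R$-tree $S$ with a finite, finitely supported measure $\mu$ whose atoms span $S$. A \emph{finite rooted tree} is spanned by its root and its atoms. We write $\ell(S)$ for the length of $S$. For a non-empty set $I$ of atoms, $[I]$ denotes the subtree spanned by $I$, and we call such subtrees \emph{spans}.

Let $(S,o)$ be a finite rooted tree and $x,y>0$. Put
\[
w_I:=\prod_{v\in I}\big(x^{\mu\{v\}}-1\big),\qquad \ell_I:=\ell([I]),\qquad d_I:=r(o,[I]).
\]
Summing over all non-empty sets $I$ of atoms, define
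\begin{equation}\label{e:def}
\begin{gathered}
U(S):=\sum_Iw_Iy^{\ell_I},\qquad p(S):=\sum_Iw_Iy^{\ell_I+d_I},\\
q(S):=\sum_Iw_I\,d_I\,y^{\ell_I+d_I},\qquad P(S):=1+p(S).
\end{gathered}
\end{equation}
Note that $U(S)$ does not depend on the root. All four functions belong to the integral domain $\mathcal R$ of finite linear combinations of monomials $x^sy^t$, $s,t\in\R$. Only exponents $0\le s\le\mu(S)$ occur. We have
\begin{equation}\label{e:values}
P(S)|_{x=1}=1,\qquad P(S)|_{y=1}=x^{\mu(S)},
\end{equation}
and the coefficient of $x^{\mu(S)}$ in $P(S)$ is $y^{\ell(S)}$.

The \emph{branches} of $(S,o)$ are the closures of the components of $S\setminus\{o\}$. They are rooted at $o$ and carry no mass there. The exponent $\ell_I+d_I$ is additive over the branches, and $d_I>0$ only if $I$ lies in a single branch. Therefore, with $B$ running over the branches,
\begin{equation}\label{e:branch}
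\begin{gathered}
P(S)=x^{\mu\{o\}}\prod_BP(B),\qquad q(S)=\sum_Bq(B),\\
U(S)-p(S)=\sum_B\big(U(B)-p(B)\big).
\end{gathered}
\end{equation}

\subsection{Identities along an edge}
The \emph{vertices} of a finite tree $S$ are its atoms and branch points. They divide $S$ into \emph{edges}. Removing a directed edge $e$, of length $a_e$, leaves two \emph{sides}: the front side $X_e$, to which $e$ points, and the back side $Y_e$. Both are spans, and we root them at the endpoints of $e$. The reversed edge is denoted by $\bar e$.

With $h(d):=d\,y^d$, and $d_I$ measured from the root of $X_e$, we set
\begin{equation}\label{e:g}
\begin{aligned}
g(e)&:=\sum_{I\subseteq X_e}w_Iy^{\ell_I}\big(h(d_I+a_e)-h(d_I)\big)\\
&\phantom{:}=a_ey^{a_e}p(X_e)+(y^{a_e}-1)\,q(X_e).
\end{aligned}
\end{equation}

\begin{lemma}[Product and sum of the two sides]\label{L:edge}
For every span $S_0\subseteq S$,
\begin{equation}\label{e:tele}
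\sum_{e:\,S_0\subseteq Y_e}g(e)=\sum_Iw_Iy^{\ell_I}h\big(r(S_0,[I])\big).
\end{equation}
For every directed edge $e$ of length $a$,
\begin{align}
U(S)&=U(X_e)+U(Y_e)+y^ap(X_e)p(Y_e),\label{e:prod}\\
g(e)+g(\bar e)&=ay^a\big(p(X_e)+p(Y_e)\big)+(y^a-1)\sum_{e'}g(e'),\label{e:sum}
\end{align}
where $e'$ runs over all other edges of $S$, directed away from $e$.
\end{lemma}

\begin{proof}
The edges with $S_0\subseteq Y_e$ and $I\subseteq X_e$ form the shortest path from $S_0$ to $[I]$. The differences in \eqref{e:g} telescope along this path, which gives \eqref{e:tele}. In the same way, the sum of $g(e')$ over the edges $e'\subseteq X_e$ directed away from $e$ equals $q(X_e)$, and likewise for $Y_e$. Now \eqref{e:sum} follows from \eqref{e:g}. The last term of \eqref{e:prod} is the contribution of the sets $I$ which meet both sides.
\end{proof}

\subsection{The rooted polynomial}
For unit masses at the leaves and integer lengths, the following is Burghart's theorem \cite[Theorem~9]{Bur}. We adapt his factorization argument to real exponents and interior atoms.

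\begin{proposition}[$P$ is a complete invariant]\label{P:Bur}
Two finite rooted trees with the same polynomial $P$ are isomorphic.
\end{proposition}

\begin{proof}
Let $\Gamma\subset\R^2$ be the group generated by the exponents of the polynomials of the two trees and of their branches. The elements of $\mathcal R$ with exponents in $\Gamma$ form a ring of Laurent polynomials in finitely many variables. This is a unique factorization domain whose units are the monomials. Write $F^0$ for the coefficient of $x^0$ in $F$.

Let $B$ be a branch, $a$ the length of its first edge, and $X$ the rooted tree beyond this edge. Then
\begin{equation}\label{e:plant}
P(B)=1-y^a+y^aP(X).
\end{equation}
By \eqref{e:values}, $P(B)^0$ vanishes at $y=1$, and this holds for every branch of every tree. The root of $X$ is an atom or carries at least two branches. So by \eqref{e:branch}, $P(X)^0$ vanishes at $y=1$ at least to second order. Hence $P(B)^0$ has a simple zero at $y=1$, with derivative $-a$.

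We claim that $P(B)$ is irreducible. Suppose that $P(B)=F_1F_2$. After multiplying by units, the lowest power of $x$ in both factors is $x^0$. The coefficients of their highest powers of $x$ are monomials in $y$, because their product is one. So a factor $F_i$ which is not a unit has positive degree in $x$, and keeps this degree at $y=1$. At $y=1$ the product is a monomial in $x$, hence so is $F_i$, and therefore $F_i^0$ vanishes at $y=1$. As the zero of $P(B)^0$ is simple, one of the factors is a unit.

The lowest exponent of $x$ in $P(S)$ is $\mu\{o\}$. By \eqref{e:branch} and unique factorization, the branch polynomials of the two trees then agree up to order and units. The units are trivial, since each $P(B)$ has lowest power $x^0$ and equals $1$ at $x=1$. From $P(B)$ we read off $a$, and then $P(X)$ by \eqref{e:plant}. Induction on the number of vertices other than the root completes the proof.
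\end{proof}

\section{Observable functions}\label{S:obs}

Let $T$ and $T'$ represent two elements of $\T_f$ with the same subtree length distribution. Let $\Omega$ be the disjoint union of the sets of spans of $T$ and of $T'$. We regard each $S\in\Omega$ as a finite tree, equipped with the restricted measure.

\begin{definition}[Observable function]
A function on $\Omega$ is \emph{observable} if it is a linear combination of functions of the form
\begin{equation}\label{e:obs}
S\mapsto\int_{S^n}\varphi(L_1,\dots,L_n)\,\mathrm d\mu^{\otimes n},\qquad n\ge1.
\end{equation}
\end{definition}

Every observable $F$ satisfies $F(T)=F(T')$. Define $\zeta F(S):=\sum_{S_0\subseteq S}F(S_0)$, where the sum is over spans. The operator $\zeta-\mathrm{id}$ is nilpotent, so $\zeta^{-1}$ exists and is a polynomial in $\zeta$.

\begin{lemma}[Closure properties]\label{L:closure}
The observable functions include the constants. They are preserved by $\zeta$, by $\zeta^{-1}$, and by multiplication with any function of $(\mu(S),\ell(S))$.
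\end{lemma}

\begin{proof}
Increasing $n$ by one in \eqref{e:obs} multiplies the function by $\mu(S)$. Since $\Omega$ is finite, we may therefore multiply by any function of $\mu(S)$. As $\mu(S)>0$ is observable, so are the constants.

If $F$ is given by \eqref{e:obs}, then $\zeta^{-1}F(S)$ is the same integral restricted to samples which span $S$. Hence the operator $B_f:=\zeta f(\ell)\zeta^{-1}$ replaces $\varphi$ by $\varphi\cdot f(L_n)$, and preserves observability. A span strictly contained in another one has strictly smaller mass and strictly smaller length. Consequently
\[
f(\ell)=\sum_s\one_{\{\mu=s\}}B_f\one_{\{\mu=s\}},\qquad
\zeta=\sum_t\zeta\one_{\{\ell=t\}}\zeta^{-1}\one_{\{\ell=t\}}
\]
as operators. The first identity shows that multiplication by $f(\ell)$ preserves observability. The second then shows the same for $\zeta$.
\end{proof}

\begin{proposition}[Sums over edges]\label{P:cut}
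Fix $x,y>0$. The function $U$ is observable. Let $F$ be observable, and let $f_e$ be any function of $\mu(S),\ell(S),\mu(Y_e)$ and $\ell(Y_e)$. Then
\[
S\mapsto\sum_ef_e\,a_e\,F(Y_e)\qquad\text{and}\qquad S\mapsto\sum_ef_e\,g(e)\,F(Y_e)
\]
are observable, where the sums run over the directed edges of $S$.
\end{proposition}

\begin{proof}
We have $\sum_{I\subseteq S}w_I=x^{\mu(S)}-1$, and hence $U=\zeta y^\ell\zeta^{-1}(x^\mu-1)$.

For the two sums it suffices, by Lemma~\ref{L:closure}, to treat $f_e=1$. Put $H:=\zeta^{-1}F$. For a span $S_0\subseteq S$, the directed edges with $S_0\subseteq Y_e$ cover each edge outside $S_0$ exactly once. So
\[
\sum_ea_eF(Y_e)=\sum_{S_0\subseteq S}\big(\ell(S)-\ell(S_0)\big)H(S_0)=\big(\ell F-\zeta(\ell H)\big)(S),
\]
which is observable. Applying this, now with a weight $f_e$, to $F_1:=\zeta(y^{-\ell}H)$, we see that
\[
\Phi(S):=\sum_ea_e\big(x^{\mu(X_e)}-1\big)F_1(Y_e)
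=\sum_{S_0,\,I\subseteq S}y^{-\ell(S_0)}H(S_0)\,w_I\,r(S_0,[I])
\]
is observable. The operator $\zeta y^\ell\zeta^{-1}$ multiplies the term indexed by $(S_0,I)$ by $y^t$, where $t$ is the length of the span of $S_0\cup I$. If the term is non-zero, then $t=\ell(S_0)+\ell_I+r(S_0,[I])$. By \eqref{e:tele},
\[
\zeta y^\ell\zeta^{-1}\Phi(S)=\sum_{S_0\subseteq S}H(S_0)\sum_{e:\,S_0\subseteq Y_e}g(e)=\sum_eg(e)F(Y_e).\qedhere
\]
\end{proof}

\section{Reconstruction of finite trees (Proof of Theorem~\ref{T:1})}\label{S:finite}

We keep $T$ and $T'$ as in Section~\ref{S:obs}, and assume that both have at least two atoms. Objects associated with $T'$ carry a prime. A quantity is \emph{known} if it is the same for $T$ and $T'$. We repeatedly use that sum and product determine an unordered pair of elements of $\mathcal R$.

\subsection{Central edges}
Let $m\le\frac12$ be the maximum, over the edges of $T$, of the mass of the lighter side. We call the edges which attain it \emph{central}, and denote their number by $k$. The number $m$ is known: it is the largest $s\le\frac12$ with $\sum_{e:\mu(Y_e)=s}a_e>0$.

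Let $e$ be central, and let $e'$ be another edge, directed away from $e$. Then $Y_{e'}$ contains one side of $e$ and at least one further atom. Hence
\begin{equation}\label{e:orient}
\mu(Y_{e'})>m,\qquad\text{and so}\qquad\mu(X_{e'})\le m,
\end{equation}
with equality on the right exactly if $e'$ is central. In particular, $k=1$ if $m=\frac12$. Any two central edges are adjacent, since an edge between them would have two sides of mass greater than $m$. So if $k\ge2$, all central edges share a vertex $c$. In that case the directed edges with $\mu(X_e)\le m$ are exactly those directed away from $c$.

Suppose that $m<\frac12$. Let $T_i$ be the side of mass $m$ of the $i$th central edge. Let $a_i$ be the length of this edge, $\ell_i:=\ell(T_i)$ and $b_i:=\ell_i+a_i$. For a function $f$ of one variable define
\begin{align*}
D_fF(S)&:=\sum_{e:\,\mu(X_e)=m}a_e\,f\big(\ell(S)-\ell(Y_e)\big)F(Y_e),\\
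C_fF(S)&:=\sum_{e:\,\mu(Y_e)=m}a_e\,f\big(\ell(Y_e)\big)F(Y_e).
\end{align*}
Thus $D_f$ discards a side of mass $m$, and $C_f$ keeps one. Both preserve observability by Proposition~\ref{P:cut}. Taking $F=1$, we see that the measures
\[
\alpha:=\sum_ia_i\delta_{\ell_i},\qquad\beta:=\sum_ia_i\delta_{b_i}
\]
are known. Their total mass is $\sum a_i$, and their first moments differ by $\sum a_i^2$. Since $k=1$ exactly if $(\sum a_i)^2=\sum a_i^2$, it is known whether $k=1$.

\begin{proposition}[One central edge]\label{P:one}
If $k=1$, then $T$ and $T'$ are isomorphic.
\end{proposition}

\begin{proof}
Let $e$ be the central edge. The directed edges whose lighter side has mass $m$ are $e$ and $\bar e$. So Proposition~\ref{P:cut} shows that $a_e$, $U(X_e)+U(Y_e)$ and $g(e)+g(\bar e)$ are known. By \eqref{e:orient}, the sum in \eqref{e:sum} runs over the directed edges with $\mu(X_{e'})<m$, so it is known as well. By \eqref{e:prod} and \eqref{e:sum}, the product and the sum of $p(X_e)$ and $p(Y_e)$ are known. Proposition~\ref{P:Bur} now identifies the two rooted sides.
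\end{proof}

\subsection{Several central edges}
From now on let $k\ge2$. For $J\subseteq\{1,\dots,k\}$, let $T^J$ be the span of the atoms outside $\bigcup_{i\in J}T_i$.

Suppose that $\mu(T^J)>2m$. Then $c$ is an atom or at least three branches at $c$ remain, so $c$ is a vertex of $T^J$. The sides of mass $m$ in $T^J$ are then exactly the $T_i$, $i\notin J$, attached by their original edges. It follows that
\begin{equation}\label{e:drop}
D_f^{\,j}F(T)=j!\sum_{|J|=j}F(T^J)\prod_{i\in J}a_if(b_i),\qquad\text{if }(j+1)m<1.
\end{equation}

\begin{lemma}[Lengths of the central edges]\label{L:labels}
The multiset of the pairs $(\ell_i,a_i)$, $1\le i\le k$, is known.
\end{lemma}

\begin{proof}
If $3m<1$, then $D_fC_{\tilde f}1(T)=\sum_{i\ne j}a_if(b_i)a_j\tilde f(\ell_j)$. Together with $\alpha$ and $\beta$ this gives $\sum_ia_i^2f(b_i)\tilde f(\ell_i)$, and the claim follows from $a_i=b_i-\ell_i$.

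Let $3m\ge1$, so that $k\le3$. If all $b_i$ are equal, the claim follows from $\alpha$. Otherwise each value of $b_i$ is shared by at most two central edges. If $3m>1$, then $k=2$, and the claim follows from $\beta$. If $3m=1$, then $T^{\{i\}}$ has exactly one edge with two sides of mass $m$. Its length is $\sum_{j\ne i}a_j$, both for $k=2$ and for $k=3$. Hence $D_fC_11(T)=2\sum_ia_if(b_i)\sum_{j\neq i}a_j$, and so $\sum_ia_i^2f(b_i)$ is known. A multiset of at most two positive numbers is determined by its sum and its sum of squares.
\end{proof}

We number the central edges of $T'$ so that $a_i'=a_i$ and $\ell_i'=\ell_i$. Root $T$ at $c$. Let $P_i=1+p_i$ be the polynomial of the branch containing $T_i$, and put $u_i:=U(T_i)$. Let $R$ be the rest of the tree. It is rooted at $c$, includes a possible atom at $c$, and has mass $\rho:=1-km$. Note that $\rho>0$ if $k=2$. Write $P_R=1+p_R$ for its polynomial. Our aim is to show that
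\[
P_c:=P_R\,P_1\cdots P_k
\]
is known. With the convention $U(\emptyset)=0$, \eqref{e:branch} gives
\begin{equation}\label{e:UJ}
U(T^J)=U(R)+\sum_{i\notin J}(u_i+p_Rp_i)+P_R\sum_{\substack{K\cap J=\emptyset\\|K|\ge2}}\ \prod_{i\in K}p_i.
\end{equation}
We denote the elementary symmetric polynomials by $\sigma_j$.

\begin{proposition}[Central edges of equal length]\label{P:equal}
If $a_1=\dots=a_k=a$, then $P_c$ is known.
\end{proposition}

\begin{proof}
\emph{Step 1 (The sums $\sum_{|J|=j}U(T^J)$, $0\le j\le k$, are known).}
Formula \eqref{e:drop} covers $j\le k-2$. It covers $j=k-1$ if $\rho>0$, and $j=k$ if $\rho>m$. If $\rho=0$, the sum for $j=k-1$ is $\sum u_i=C_1U(T)/a$, and the sum for $j=k$ is zero. It remains to find $U(R)$ when $0<\rho\le m$.

For $\Phi\in\{1,U\}$ consider the observable function
\[
F(S):=\sum_{e:\,\mu(Y_e)=\rho}a_e\Phi(Y_e).
\]
If $R$ is a single branch and $c$ is not an atom, let $\delta$ be the length of the first edge of $R$. In this case $\rho<m$, because that edge is not central. Otherwise let $\delta:=0$. Let $R_0$ be the span of the atoms of $R$, and let $F_i$ be the contribution to $F(T)$ of the sides contained in $T_i$. Then $F(T)=\sum_iF_i+\delta\,\Phi(R_0)$.

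The tree $S_i:=T^{\{1,\dots,k\}\setminus\{i\}}$ consists of $T_i$ and $R_0$, joined by an edge of length $a+\delta$. Thus $F(S_i)=F_i+(a+\delta)\Phi(R_0)$. By \eqref{e:drop} with $j=k-1$, the difference
\[
\sum_iF(S_i)-F(T)=\big(ka+(k-1)\delta\big)\Phi(R_0)
\]
is known. Dividing its value for $\Phi=U$ by its value for $\Phi=1$ gives $U(R)$.

\emph{Step 2 (Products).}
Write $\sigma_j=\sigma_j(p_1,\dots,p_k)$. Put $\eta_0:=U(R)$, $\eta_1:=\sum u_i+p_R\sigma_1$, and $\eta_j:=P_R\sigma_j$ for $j\ge2$. By \eqref{e:UJ},
\[
\sum_{|J|=k-n}U(T^J)=\sum_{j=0}^n\binom{k-j}{n-j}\eta_j,\qquad0\le n\le k.
\]
This system is triangular, so all $\eta_j$ are known. Since $\sum u_i=C_1U(T)/a$ is known, so is $p_R\sigma_1$.

\emph{Step 3 (Sums).}
Let $e_i$ be the $i$th central edge, directed away from $c$. By Proposition~\ref{P:cut}, the quantities $\sum_ig(e_i)$, $\sum_ig(\bar e_i)$ and $Q:=\sum_{e:\mu(X_e)\le m}g(e)$ are known. For $e=e_i$, the sum in \eqref{e:sum} equals $Q-g(e_i)$. Summing \eqref{e:sum} over $i$, we find that
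\[
\sum_i\big(p(X_{e_i})+p(Y_{e_i})\big)=y^{-a}\sigma_1+P_R\sum_{j=0}^k(k-j)\sigma_j-k
\]
is known. By Step~2, we therefore know the sum and the product of
\[
A:=(y^{-a}+k-1)\sigma_1\qquad\text{and}\qquad B:=k\,p_R.
\]
At $y=1$ we have $A=k^2(x^m-1)$ and $B'=k(x^\rho-1)$, so $A\ne B'$. Hence $A=A'$ and $B=B'$. Thus $\sigma_1$ and $p_R$ are known, and so is $P_c=P_R(1+\sigma_1)+\sum_{j\ge2}\eta_j$.
\end{proof}

\begin{proposition}[Central edges of unequal lengths]\label{P:unequal}
If the $a_i$ are not all equal, then $P_c$ is known.
\end{proposition}

\begin{proof}
Divide $\{1,\dots,k\}$ into \emph{classes} according to the value of $b_i$. If all $b_i$ are equal, use the value of $\ell_i$ instead; then $a_i$ is constant on each class. In either case there are at least two classes.

We fix $y$ and let $x\to\infty$. We use the following fact:
\begin{itemize}
\item[$(*)$] A finite linear combination of powers $x^s$, $s\ge0$, which is $O(1)$ and vanishes at $x=1$, is zero.
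\end{itemize}
Every branch at $c$ has mass at most $m$. So by \eqref{e:branch},
\begin{equation}\label{e:approx}
U(T^J)=P_c\prod_{i\in J}P_i^{-1}+O(x^m).
\end{equation}
In particular $P_c-P_c'=O(x^m)$. Moreover $P_c\asymp x$ and $P_i\asymp x^m$, and the same holds for $T'$. Put $t_i:=a_i/P_i$, and write $t_A=(t_i)_{i\in A}$ for a class $A$.

\emph{Step 1 (An estimate for each class).}
We claim that for every class $A$,
\begin{equation}\label{e:class}
\sigma_j(t_A)-\sigma_j(t'_A)=O(x^{m-1}),\qquad\text{if }(j+1)m<1.
\end{equation}
Suppose first that the classes are defined by $b_i$, and let $f$ be the indicator function of the value of $b_i$ on $A$. By \eqref{e:drop} and \eqref{e:approx},
\[
D_f^{\,j}U(T)=j!\,P_c\,\sigma_j(t_A)+O(x^m).
\]
The left side is known, and \eqref{e:class} follows on dividing by $P_c$.

Now suppose that the classes are defined by $\ell_i$. The same argument with $f=1$ gives the estimate \eqref{e:class} for $\sigma_j(t_1,\dots,t_k)$. Let $a$ and $\ell_*$ be the values of $a_i$ and $\ell_i$ on $A$. Let $G(S)$ be the sum of $g(e)$ over the directed edges of $S$ with $\mu(Y_e)=m$ and $\ell(Y_e)=\ell_*$. This function is observable. By \eqref{e:branch}, the term containing $q$ in \eqref{e:g} is $O(x^m)$ for a tree rooted at $c$. Hence
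\[
D_1^{\,j-1}G(T)=(j-1)!\,y^aP_c\,\tau_j+O(x^m),\qquad
\tau_j:=\sum_{i\in A}t_i\,\sigma_{j-1}(t_l:l\ne i).
\]
So $\tau_j-\tau_j'=O(x^{m-1})$. Now $\tau_j$ is the coefficient of $z^{j-1}$ in
\[
\prod_{i=1}^k(1+zt_i)\cdot\frac{\partial}{\partial z}\log\prod_{i\in A}(1+zt_i).
\]
Therefore $\sigma_j(t_A)$ is a universal polynomial in the quantities $\sigma_n(t_1,\dots,t_k)$ and $\tau_n$, $n\le j$. These are bounded as $x\to\infty$, and \eqref{e:class} follows.

\emph{Step 2 (The case $k\ge3$).}
Choose a class $A$ of size $s\le k/2$. Then $s+1<k$, so \eqref{e:class} applies for all $j\le s$. Put
\[
\Pi:=\prod_{i\in A}\frac{P_i}{a_i}\asymp x^{sm},\qquad\Sigma:=\sum_{i\in A}\frac{P_i}{a_i}\asymp x^m.
\]
Then $\sigma_s(t_A)=1/\Pi$ and $\sigma_{s-1}(t_A)=\Sigma/\Pi$. At $x=1$ we have $\Pi=\Pi'$ and $\Sigma=\Sigma'$.

If $s=1$, then \eqref{e:class} gives $\Pi-\Pi'=O(x^{3m-1})=O(1)$. If $s\ge2$, then
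\[
\Sigma-\Sigma'=\Pi\Big(\frac\Sigma\Pi-\frac{\Sigma'}{\Pi'}\Big)+\Pi\Sigma'\Big(\frac1{\Pi'}-\frac1\Pi\Big)=O\big(x^{(s+2)m-1}\big)=O(1),
\]
since $s+2\le2s\le k$. So $\Sigma=\Sigma'$ by $(*)$. Now \eqref{e:class} with $j=s-1$ yields $1/\Pi-1/\Pi'=O(x^{-1})$, and hence $\Pi-\Pi'=O(x^{2sm-1})=O(1)$.

In both cases $\Pi=\Pi'$ by $(*)$. The difference $P_c/\Pi-P_c'/\Pi'$ is a linear combination of non-negative powers of $x$, and it is $O(x^{m-sm})$. By $(*)$ it vanishes, so $P_c=P_c'$.

\emph{Step 3 (The case $k=2$).}
Both classes are singletons, and $2m<1$. By \eqref{e:class}, $t_1t_2-t_1't_2'=O(x^{-1})$. Since $P_R=P_ct_1t_2/(a_1a_2)$, we get $P_R-P_R'=O(1)$. By $(*)$, $P_R$ is known. By Proposition~\ref{P:Bur}, so is $U(R)$.

We return to identities in $\mathcal R$, and note that $p_R\ne0$. Evaluating $U$, $D_fU$ and $C_fU$ at $T$ and using \eqref{e:UJ}, we know
\begin{gather*}
u_1+u_2+p_R(p_1+p_2)+P_Rp_1p_2,\\
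a_1f(b_1)(u_2+p_Rp_2)+a_2f(b_2)(u_1+p_Rp_1),\\
a_1f(\ell_1)u_1+a_2f(\ell_2)u_2.
\end{gather*}

If $b_1\ne b_2$, then $u_1+p_Rp_1$ and $u_2+p_Rp_2$ are known. Hence so are $p_1p_2$ and $a_1p_1+a_2p_2$, and therefore the unordered pair $\{a_1p_1,a_2p_2\}$. Setting $y=1$ shows that $a_1p_1\ne a_2p_2'$, because $a_1\neq a_2$. So $p_1$ and $p_2$ are known.

If $b_1=b_2$, then $\ell_1\ne\ell_2$, and $u_1$ and $u_2$ are known. Hence so are $a_2p_1+a_1p_2$ and $p_R(p_1+p_2)+P_Rp_1p_2$. The first gives $p_2'-p_2=-(a_2/a_1)(p_1'-p_1)$. Inserting this into the second gives
\[
(p_1'-p_1)\big[P_R(a_1p_2'-a_2p_1)+(a_1-a_2)p_R\big]=0.
\]
At $y=1$ the bracket equals $(a_1-a_2)(x^{\rho+m}-1)\ne0$. So again $p_1$ and $p_2$ are known.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{T:1}]
For any $\x\in\T$, the number of points in the support equals one plus the essential supremum of $\#\{n:L_{n+1}>L_n\}$. Indeed, each increase requires a new point. Conversely, take finitely many points of the support and list them by increasing distance from the first one. None of them lies in the span of its predecessors. By continuity of the lengths, the first samples produce as many increases with positive probability.

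So if $\x\in\T_f$ and $\xi(\x')=\xi(\x)$, then $\x'$ has the same finite number of atoms. The case of one atom is trivial. If $k=1$, apply Proposition~\ref{P:one}. If $k\ge2$, then $P_c=P_c'$ by Propositions~\ref{P:equal} and~\ref{P:unequal}, and Proposition~\ref{P:Bur} shows that $\x=\x'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:EL}]
Let $\mu$ be uniform on the leaves. In a sample with replacement, the leaves appear in uniformly random order. This order is independent of the times at which new leaves appear, and the law of these times depends only on $n$. So the law of $(W_2,\dots,W_n)$ determines $\xi$. By Theorem~\ref{T:1} it determines the metric space of the leaves, and hence the tree which they span.
\end{proof}

\section{Infinite trees (Proofs of Theorems~\ref{T:2} and~\ref{T:3})}\label{S:infinite}

\subsection{Ultra-metric spaces and continuity}
The question whether the ultra-metric property can be recognized from the length sequence was raised in \cite{EL}. Three sampled points suffice.

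\begin{lemma}[Recognizing ultra-metric spaces]\label{L:ultra}
The law of $(L_2,L_3)$ determines whether $\x\in\T$ is ultra-metric.
\end{lemma}

\begin{proof}
The points $V_1,V_2,V_3$ span a tripod. They satisfy the ultra-metric inequality exactly if its two shortest legs are equal. Let $z_1\le z_2\le z_3$ be the lengths of the legs, divided by $L_3$ and then reduced by $\frac13$. Put all $z_i:=0$ if $L_3=0$. Then $z_1+z_2+z_3=0$.

Let $\varphi(z):=z^2$ for $z\le0$, and $\varphi(z):=-z^2/2$ for $z>0$. If $z_2\le0$, then $\sum\varphi(z_i)=(z_1-z_2)^2/2$. If $z_2>0$, then $\sum\varphi(z_i)=(z_2+z_3)^2-(z_2^2+z_3^2)/2>0$. So $\x$ is ultra-metric exactly if $\E\sum\varphi(z_i)=0$. By exchangeability this expectation equals
\[
3\,\E\Big[\varphi\Big(\frac{L_3-L_2}{L_3}-\frac13\Big);\,L_3>0\Big].\qedhere
\]
\end{proof}

\begin{lemma}[Relative compactness]\label{L:proper}
If $\x,\x_1,\x_2,\ldots\in\T$ and $\xi(\x_n)\Rightarrow\xi(\x)$, then $\{\x_n\}$ is relatively compact in $\T$.
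\end{lemma}

\begin{proof}
By \cite[Proposition~7.1]{GPW09}, in the form stated in \cite[Section~6.1]{GPW13}, two conditions have to be checked. First, the laws of $r(V_1,V_2)=L_2$ must be tight, which is clear. Second, for each $\eps\in(0,1)$, a mass greater than $1-\eps$ must be covered by a number of $\eps$-balls which is bounded in $n$.

Under $\x$ we have $L_{N+1}-L_N\le\min_{i\le N}r(V_{N+1},V_i)\to0$ in probability. Choose $N$ and $K$ such that the closed event
\[
\{L_{N+1}-L_N\ge\eps/4\}\cup\{L_N\ge K\}
\]
has probability less than $\eps$. The same then holds under $\x_n$ for large $n$. By Fubini's theorem, $\x_n$ contains a subtree of length less than $K$ whose $\eps/4$-neighborhood has mass greater than $1-\eps$. Walking around this subtree, we cover the neighborhood by at most $8K/\eps+1$ balls of radius $\eps/2$. Balls of radius $\eps$ may then be centered in the support.
\end{proof}

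\begin{proof}[Proof of Theorem~\ref{T:2}]
Lemma~\ref{L:ultra} and \cite[Theorem~4]{GPW13} give $\U\subseteq\T_{\det}$. If $\xi(\x_n)\Rightarrow\xi(\x)$, then every limit point of $(\x_n)$ has the same image as $\x$. So the assertion on convergence follows from Lemma~\ref{L:proper}.

Fix a metric on $\T$. Let $N_j$ be the set of all $\x$ for which some $\x'$ at distance at least $1/j$ from $\x$ satisfies $\xi(\x')=\xi(\x)$. By Lemma~\ref{L:proper} and the continuity of $\xi$, each $N_j$ is closed. Hence $\T_{\det}=\T\setminus\bigcup_jN_j$ is a $G_\delta$-set. It is dense by Theorem~\ref{T:1}.
\end{proof}

\subsection{Rooted trees}
We use Poisson cutting as in \cite{AP}, and a truncation by mass which is related to the mass erasure of \cite{DW}. Step~2 below is in the spirit of the factorization argument of \cite{HT}.

Let $(T,o)$ be a rooted $\R$-tree with a finite measure $\mu$ and length measure $\lambda$. Let $T_v$ be the set of points $w$ with $v\in[o,w]$, and put $s(v):=\mu(T_v)$. Along segments starting at $o$, the function $s$ is non-increasing and left-continuous. For $\eps>0$ the set
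\[
T^\eps:=\{o\}\cup\{v:s(v)\ge\eps\}
\]
is a finite union of segments. With $v_1,\dots,v_n\in T$ we associate the \emph{losses}
\[
z_j:=\mu\Big(T_{v_j}\setminus\bigcup_{i<j}T_{v_i}\Big).
\]
Let $\nu_n$ be the image of $\lambda^{\otimes n}$ under $(z_1,\dots,z_n)$, restricted to $(0,\infty)^n$. Its restriction $\nu_n^\eps$ to $[\eps,\infty)^n$ is finite, and vanishes for large $n$.

\begin{proof}[Proof of Theorem~\ref{T:3}]
\emph{Step 1 (The law of $(L_n^o)$ determines all $\nu_n$).}
Cut $T$ at the points of a Poisson process on $T\times(0,\infty)$ with intensity $\lambda\otimes\mathrm dt$. Let $M(t)$ be the mass still connected to $o$ at time $t$. For $0=t_0<t_1<\dots<t_j$,
\[
\E\prod_{i=1}^jM(t_i)^{n_i}=\E\exp\Big(-\sum_{i=1}^j(t_i-t_{i-1})L^o_{n_i+\dots+n_j}\Big).
\]
So the law of the right-continuous process $M$ is determined.

Let $\varphi$ be continuous with compact support in $(0,1]^n$. Sum $\varphi$ over all $n$-tuples of jump sizes of $M$ before time $t$, listed in temporal order. By Mecke's formula, the expectation of this sum is an integral over $n$ cuts $v_1,\dots,v_n$ and their times. In it, $\varphi$ is evaluated at losses which differ from $z_1,\dots,z_n$ by at most $1-M(t)$. For some $\eps>0$, only cuts in $T^\eps$ contribute. By dominated convergence, $n!\,t^{-n}$ times the expectation tends to $\int\varphi\,\mathrm d\nu_n$ as $t\to0$.

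\emph{Step 2 (The measures $\nu_n^\eps$ determine those of the branches).}
Fix $\eps>0$. For bounded measurable $f:[0,1]\times[\eps,\infty)\to\R$ put
\[
H_T(f):=1+\sum_{n\ge1}\int_{0<t_1<\dots<t_n<1}\int\prod_{j=1}^nf(t_j,z_j)\,\nu_n^\eps(\mathrm dz)\,\mathrm dt.
\]
This functional and the sequence $(\nu_n^\eps)$ determine each other. It is a polynomial on each finite-dimensional space of functions $f$, and such functionals form an integral domain. Cuts in different branches do not affect each other's losses. Hence $H_T=\prod_BH_B$, where $B$ runs over the finitely many branches which meet $T^\eps\setminus\{o\}$.

The largest mass $m$ of such a branch is the maximum of the support of $\nu_1^\eps$. Let $\chi(t,z):=\one_{\{z>m-\eta\}}$, where $0<\eta<\eps$ is so small that all lighter branches have mass less than $m-\eta$. In a branch of mass $m$, a loss greater than $m-\eta$ leaves no room for a further loss of size at least $\eps$. So for $\theta\in\R$,
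\[
H_B(f+\theta\chi)=H_B(f)+c_B\theta,
\]
where $c_B>0$ if $\mu(B)=m$ and $c_B=0$ otherwise. The roots of $H_T(f+\theta\chi)$, as a polynomial in $\theta$, thus give the multiset of the functionals $H_B/c_B$ with $\mu(B)=m$. Evaluating at $f=0$ gives $c_B$, and hence $H_B$. We divide by these factors and repeat.

\emph{Step 3 (The measures $\nu_n^\eps$ determine $T^\eps$, and $s$ on $T^\eps\setminus\{o\}$).}
Let $T$ and $T'$ have the same $\nu_n^\eps$. We use induction on the total number of leaves and branch points of $T^\eps$ and $T'^\eps$ other than the roots. If one of these trees is a point, then $\nu_1^\eps=0$ and so is the other. By Step~2 we may assume that each has exactly one branch. Let $b$ and $b'$ be the first leaves or branch points after the roots. By symmetry, assume that $s(b)\ge s'(b')$.

Beyond a branch point of $T^\eps$ or $T'^\eps$, the mass function drops by at least $\eps$. So the points of $T^\eps\setminus\{o\}$ with $s\ge s(b)$ form the segment $(o,b]$. The points of $T'^\eps\setminus\{o'\}$ with $s'\ge s(b)$ form a segment $(o',b'']\subseteq(o',b']$. On these segments, $s$ and $s'$ have the same distribution under the length measure, namely the restriction of $\nu_1^\eps$ to $[s(b),\infty)$. Being monotone and left-continuous, they agree under the isometry between the segments.

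A sequence of cuts with positive losses consists of some cuts in $T_b$, followed by cuts in $(o,b]$. The loss of a cut $v\in(o,b]$ is $s(v)$ minus the sum of the earlier losses. Hence $\nu_n^\eps(T)-\nu_n^\eps(T_b)$ is determined by the measures $\nu_j^\eps(T_b)$, $j<n$, and by the distribution of $s$ on $(o,b]$. The same formula holds for $T'$ and $T'_{b''}$. By induction on $n$, the trees $T_b$ and $T'_{b''}$ have the same $\nu^\eps_n$, and the induction hypothesis applies to them.

\emph{Step 4 (Passage to the limit).}
The projection of $\mu$ onto $T^\eps$ is determined by the function $s$ and the total mass. For $w$ in the support of $\mu$ we have $s>0$ on $[o,w)$, so the projection of $w$ tends to $w$ as $\eps\to0$. Therefore the joint law of the distances between $o,V_1,V_2,\dots$ is determined. A metric measure space is characterized by the law of its sampled distances (\cite[Proposition~2.6]{GPW09}). Applying this to $(2\delta_o+\mu)/3$, whose heaviest atom is $o$, proves the first assertion.

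\emph{Step 5 (Atoms as roots).}
Let $\x\in\T$. For $j\ge2$ and bounded measurable $\varphi$,
\[
\E\big[\varphi(L_{j+1},\dots,L_{j+n});\,L_j=0\big]=\sum_{v}\mu\{v\}^j\,\E\,\varphi(L_1^v,\dots,L_n^v),
\]
where $v$ runs over the atoms. As $j$ varies, these are the moments of a finite signed measure on $[0,1]$. So for each $\gamma>0$, the law $\xi(\x)$ determines the sum of the laws of $(L_n^v)_{n\ge1}$ over the atoms $v$ of mass $\gamma$. In particular it determines the number of these atoms. If this number is one, the first assertion applies.
\end{proof}

\end{document}
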